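# A short proof of the pointed flat compactness theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Lang–Wenger compactness theorem for locally integral currents in pointed metric spaces, and with it of Wenger's compactness theorem. We show that an integral current in a ball of $\ell^\infty$, with bounded mass and boundary mass, is flat-close to a sum of a bounded number of affine simplices. Compactness then reduces to making the vertices converge. The proof uses slicing, cones and Ekeland's principle. It quotes no isoperimetric inequality, decomposition theorem or compactness theorem for currents.

## 1. Introduction

Balls $B(x,r)$ are closed. We write $\mathbf I_m(X)$ for the integral currents of Ambrosio and Kirchheim [AK]. We write $\mathbf I_{\mathrm{loc},m}(X)$ for the locally integral currents of Lang and Wenger [LW], whose definition is recalled in Section 6.

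**Theorem A** (Lang–Wenger [LW, Theorem 1.1]). *Let $X_n$ be complete metric spaces, $x_n\in X_n$, and $T_n\in \mathbf I_{\mathrm{loc},m}(X_n)$, where $m\ge1$. Suppose that*
$$\sup_n\,(\|T_n\|+\|\partial T_n\|)(B(x_n,r))<\infty\qquad\text{for every } r>0 .$$
*Then there are a subsequence $(n_j)$, a complete pointed metric space $(Z,z_0)$, isometric embeddings $\varphi_j\colon X_{n_j}\to Z$ with $\varphi_j(x_{n_j})\to z_0$, and $T\in\mathbf I_{\mathrm{loc},m}(Z)$ such that $\varphi_{j\#}T_{n_j}\to T$ in the local flat topology. That is, for every bounded closed $B\subset Z$ there are $V_j\in \mathbf I_{\mathrm{loc},m+1}(Z)$ with*
$$(\|T-\varphi_{j\#}T_{n_j}-\partial V_j\|+\|V_j\|)(B)\to0 .$$

### Previous work

The case of bounded diameter is Wenger's compactness theorem [W11]. The only proof of these theorems that I know of is the one in [W11] and [LW]. The possibility of other proofs is raised in [PS]. The known proof combines:

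1. the Euclidean isoperimetric inequality in Banach spaces [G83, W05];
2. a thick–thin decomposition [W11], proved by density and covering arguments and then iterated over a sequence of scales;
3. an extension [W11] of Gromov's embedding theorem [G81] to nested families of compact sets;
4. the compactness and closure theorems of [AK], applied to each piece of the decomposition;
5. the theorem that, under suitable hypotheses, weak convergence implies flat convergence [W07].

### What is new

The proof below invokes none of these five results. It rests on the following approximation theorem, which appears to be new. Here $\mathbf N(T)=\mathbf M(T)+\mathbf M(\partial T)$, and $\mathcal F$ is the integral flat norm.

**Theorem B.** *For $m\ge0$ and $C,R,\varepsilon>0$ there is an integer $L=L(m,C,R,\varepsilon)$ with the following property. Let $\Gamma$ be any nonempty set, and let $T\in\mathbf I_m(\ell^\infty(\Gamma))$ satisfy $\mathbf N(T)\le C$ and $\operatorname{spt}T\subset B(0,R)$. Then $\mathcal F(T-P)\le\varepsilon$ for some sum $P$ of at most $L$ oriented affine $m$-simplices with vertices in $B(0,R)$.*

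A single variational comparison (Section 3) replaces items 1 and 2. It treats a current and its boundary together, and it proves the isoperimetric estimate needed for its own induction. Theorem B follows by cutting and coning (Section 4). An elementary lemma (Section 5) gives *linear* isometric embeddings under which the vertices, and hence the simplices, converge. This replaces items 3–5.

### Sources of the ideas

Lower volume bounds for almost minimizers go back, in this setting, to Gromov [G83]. Ekeland's principle is used for this purpose, with the mass distance, in [AK, Theorem 10.6] and [W05]. The closest precedent for Lemma 1 and Proposition 2 is Lytchak's work on sharp filling inequalities in CAT(0) spaces [L, Sections 3–4]. He applies Ekeland's principle to cycles with the filling distance and, using the inequality of [W05], obtains an extremal cycle with compact support. The cut-and-cone induction of Section 4 is known for chains in a fixed compact set; see Adams [A] and also [M, Theorem 3.5]. Lemma 3 is a linear relative of Gromov's embedding theorem.

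## 2. Standard facts

As in [AK] and [LW], mass measures are concentrated on $\sigma$-compact sets. Put $\mu_T=\|T\|+\|\partial T\|$, so that $\mathbf N(T)$ is the total mass of $\mu_T$. In dimension $0$ the boundary term is omitted. For $T\in\mathbf I_m$, let
$$\mathcal F(T)=\inf\{\mathbf M(U)+\mathbf M(V):\ T=U+\partial V,\ U\in\mathbf I_m,\ V\in\mathbf I_{m+1}\}.$$
Flat convergence implies weak, that is pointwise, convergence. In particular $\mathcal F(T-T')$ is a metric. Push-forward by a 1-Lipschitz map does not increase $\mathbf M$, $\mathbf N$ or $\mathcal F$.

**Integral currents** [AK, Sections 2–4 and Theorem 8.6]. Integer rectifiable currents form a group that is complete for the mass norm. Such a current is integral if its boundary has finite mass, and the boundary is then integral too. An integral $0$-current $T$ is a sum of $\mathbf M(T)$ signed points. On currents of finite mass, $\mathbf M(T)$ and $\mathbf M(\partial T)\in[0,\infty]$ are lower semicontinuous under weak convergence (see also the Appendix).

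**Slicing** [AK, Theorems 5.6 and 5.7]. Let $T\in\mathbf I_m$ with $m\ge1$, let $u$ be a 1-Lipschitz function, and put $\beta(r)=\mu_T(\{u\le r\})$. For almost every $r$, the restriction $T\llcorner\{u\le r\}$ and the slice
$$\langle T,u,r\rangle=\partial(T\llcorner\{u\le r\})-(\partial T)\llcorner\{u\le r\}$$
are integral, the slice is supported in $\{u=r\}$, and
$$\mathbf N(\langle T,u,r\rangle)\le\beta'(r).\tag{1}$$
For $m\ge2$, this is the sum of the usual mass estimates for $\langle T,u,r\rangle$ and for its boundary $-\langle\partial T,u,r\rangle$. Note that $\int\beta'\le\mathbf N(T)$. The same statements hold with "normal" in place of "integral".

From here to the end of Section 4, the ambient space is $E=\ell^\infty(\Gamma)$.

**Retractions.** Truncating coordinates gives a 1-Lipschitz retraction of $E$ onto any ball. So if $T$ is supported in a ball, the currents $U,V$ in the definition of $\mathcal F(T)$ may be taken in that ball.

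**Cones** [AK, Proposition 10.2 and Theorem 10.4; W05, Section 2]. Let $T\in\mathbf I_m(E)$ be supported in $B(p,r)$. The cone $p*T\in\mathbf I_{m+1}(E)$ is the image of $[0,1]\times T$ under $(t,x)\mapsto p+t(x-p)$. It is additive in $T$, and
$$\mathbf M(p*T)\le r\,\mathbf M(T),\qquad\quad T=p*\partial T+\partial(p*T)\quad\text{if }m\ge1 .$$
For the constant, note that the formula defining $p*T$ has $m+1$ terms, each of mass at most $r\,\mathbf M(T)\int_0^1t^m\,dt$. Consequently
$$\mathcal F(T)\le r\,\mathbf N(T),\qquad \mathcal F(T-p*\partial T)\le r\,\mathbf M(T)\qquad(m\ge1),\tag{2}$$
$$\mathcal F(p*T)\le(1+r)\,\mathcal F(T)\qquad(m\ge0).\tag{3}$$
To see (3), write $T=U+\partial V$ in $B(p,r)$. Then $p*T=p*U+V-\partial(p*V)$.

**Simplices.** The oriented affine simplex $[v_0,\dots,v_m]$, possibly degenerate, is the affine push-forward of the standard simplex. In dimension $0$ we allow either sign. Simplices are alternating in their vertices, and $p*[v_0,\dots,v_m]=[p,v_0,\dots,v_m]$.

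*A simplex depends $\mathcal F$-continuously on its vertices.* Indeed,
$$[q,v_1,\dots,v_m]-[p,v_1,\dots,v_m]=\partial[p,q,v_1,\dots,v_m]+\sum_{i=1}^m\pm[p,q,v_1,\dots,\widehat{v_i},\dots,v_m].$$
Every simplex on the right is, up to sign, an iterated cone over $[p,q]$. Its mass is therefore $O(\|p-q\|)$ when the vertices stay bounded.

**Ekeland's principle** [E]. Let $(K,d)$ be a complete metric space, $F\colon K\to[0,\infty)$ lower semicontinuous, $a\in K$ and $\lambda>0$. Then there is $b\in K$ with
$$F(b)+\lambda d(a,b)\le F(a),\qquad F(b)\le F(y)+\lambda d(b,y)\quad\text{for all }y\in K.$$

**Lemma 1.** *For $m\ge1$, the set $\{T\in\mathbf I_m(E):\mathbf N(T)\le C\}$ is $\mathcal F$-complete.*

*Proof.* Given a Cauchy sequence, pass to a subsequence with $T_{j+1}-T_j=U_j+\partial V_j$ and $\sum_j(\mathbf M(U_j)+\mathbf M(V_j))<\infty$. Then $U=\sum U_j$ and $V=\sum V_j$ are integer rectifiable. Their partial sums have boundaries
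$$\partial T_{j+1}-\partial T_1\qquad\text{and}\qquad T_{j+1}-T_1-\sum_{i\le j}U_i,$$
whose masses are bounded. By lower semicontinuity, $U$ and $V$ are integral. So $T=T_1+U+\partial V$ is integral, $\mathcal F(T-T_j)\to0$, and $\mathbf N(T)\le C$. ∎

## 3. Making a current thick

**Proposition 2.** *For each $m\ge1$ there is $c_m>0$, depending only on $m$, such that the following hold for every $T\in\mathbf I_m(E)$.*

(a) *For every $\rho>0$ there is $S\in\mathbf I_m(E)$ with $\mathbf N(S)\le\mathbf N(T)$, $\ \mathcal F(T-S)\le2\rho\,\mathbf N(T)$, and*
$$\mu_S(B(x,\rho))\ge c_m\rho^m\qquad\text{for all }x\in\operatorname{spt}S.$$

(b) $\mathcal F(T)\le 2c_m^{-1/m}\,\mathbf N(T)^{(m+1)/m}$.

*Proof.* First, (a) implies (b). If $c_m\rho^m>\mathbf N(T)$, then the current $S$ in (a) must vanish, so $\mathcal F(T)\le2\rho\,\mathbf N(T)$. Now let $\rho$ decrease to $(\mathbf N(T)/c_m)^{1/m}$.

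By induction, it remains to prove (a), assuming (b) in dimension $m-1$ if $m\ge2$. By Lemma 1, Ekeland's principle applies to the function $\mathbf N$ on $\{\mathbf N\le\mathbf N(T)\}$, with $a=T$ and $\lambda=1/(2\rho)$. It gives a current $S$ that satisfies the first two inequalities in (a), and
$$\mathbf N(S)\le\mathbf N(S-D)+\frac{\mathcal F(D)}{2\rho}\qquad\text{for all }D\in\mathbf I_m(E).\tag{4}$$
(If $\mathbf N(S-D)>\mathbf N(T)$, then (4) is trivial.)

Fix $x\in\operatorname{spt}S$ and put $\beta(r)=\mu_S(B(x,r))$, which is positive for $r>0$. Slice $S$ by the distance from $x$. Let $r\in(0,\rho)$ be a radius at which the slicing statements hold, let $S_r$ be the slice, and put $B=B(x,r)$. Take any decomposition $S_r=U+\partial V$ with $U,V$ integral and supported in $B$, and put $w=\mathbf M(U)+\mathbf M(V)$.

We test (4) with
$$D=S\llcorner B-V,\qquad\text{for which}\qquad \partial D=(\partial S)\llcorner B+U .$$
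Subtracting $D$ deletes the parts of $S$ and $\partial S$ in $B$ and inserts $V$ and $-U$, respectively. Hence
$$\mathbf N(S-D)\le\mathbf N(S)-\beta(r)+w .$$
Since $D$ is supported in $B$, (2) gives $\mathcal F(D)\le\rho\,(\beta(r)+w)$. So (4) yields $\beta(r)\le w+\frac12(\beta(r)+w)$, that is, $\beta(r)\le3w$. Taking the infimum over $U$ and $V$, we obtain
$$0<\beta(r)\le3\,\mathcal F(S_r)\qquad\text{for almost every }r\in(0,\rho).\tag{5}$$

If $m=1$, then $S_r$ is a nonzero integral $0$-current, so $\beta'(r)\ge1$ by (1). Put $c_1=1$.

If $m\ge2$, then (5), (b) for $S_r$, and (1) give $\beta^{m-1}\le6^{m-1}c_{m-1}^{-1}(\beta')^m$. Put $c_m=6^{1-m}m^{-m}c_{m-1}$.

In both cases $(\beta^{1/m})'\ge c_m^{1/m}$ almost everywhere on $(0,\rho)$. Since $\beta^{1/m}$ is nondecreasing, $\beta(\rho)\ge c_m\rho^m$. ∎

## 4. Proof of Theorem B

We use induction on $m$. For $m=0$, the current $T$ is itself a sum of at most $C$ signed points. Let $m\ge1$, and set
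$$\rho=\frac{\varepsilon}{10C},\qquad s_0=\Big\lceil\frac{C}{c_m\rho^m}\Big\rceil,\qquad C'=C+\frac{s_0C}{\rho},\qquad\varepsilon'=\frac{\varepsilon}{2s_0(1+2R)} .$$

**Cover.** Take $S$ from Proposition 2(a). Balls of radius $\rho$ centred in $\operatorname{spt}S$ have $\mu_S$-measure at least $c_m\rho^m$, so at most $s_0$ of them can be pairwise disjoint. The centres $p_1,\dots,p_s$ of a maximal disjoint family therefore satisfy $s\le s_0$, and
$$\operatorname{spt}S\subset\bigcup_{i=1}^sB(p_i,2\rho),\qquad\mathbf N(S)\le C,\qquad\mathcal F(T-S)\le2\rho C .$$
These three properties persist when we replace $S$ and the $p_i$ by their images under the retraction onto $B(0,R)$, which fixes $T$. So we may assume that $\operatorname{spt}S$ and the $p_i$ lie in $B(0,R)$.

**Cut.** Let $u_i$ be the distance from $\{p_1,\dots,p_i\}$. By (1), there is $r\in(2\rho,3\rho)$ at which the slicing statements hold for every $u_i$ and
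$$\sum_{i=1}^s\mathbf M(\langle S,u_i,r\rangle)\le s_0C/\rho .$$
Put $A_0=\emptyset$, $A_i=\{u_i\le r\}$, and $S_i=S\llcorner(A_i\setminus A_{i-1})$. Then $S_i$ is integral and supported in $B(p_i,3\rho)\cap B(0,R)$, and
$$S=\sum_iS_i,\qquad\sum_i\mathbf M(S_i)\le C,\qquad\mathbf N(\partial S_i)=\mathbf M(\partial S_i)\le C'.$$
The last bound holds because $\partial S_i$ is a restriction of $\partial S$, plus the $i$-th slice, minus the preceding slice if $i>1$.

**Cone.** By induction, there are sums $Q_i$ of at most $L'=L(m-1,C',R,\varepsilon')$ simplices with vertices in $B(0,R)$ such that $\mathcal F(\partial S_i-Q_i)\le\varepsilon'$. Then $P=\sum_ip_i*Q_i$ is a sum of at most $L:=s_0L'$ simplices with vertices in $B(0,R)$. By (2) and (3),
$$\begin{aligned}\mathcal F(T-P)&\le\mathcal F(T-S)+\sum_i\mathcal F(S_i-p_i*\partial S_i)+\sum_i\mathcal F\big(p_i*(\partial S_i-Q_i)\big)\\&\le2\rho C+3\rho C+s_0(1+2R)\varepsilon'=\varepsilon .\qquad∎\end{aligned}$$

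For fixed $m$, this recursion bounds $L$ by a polynomial in $C$, $R$ and $1/\varepsilon$.

## 5. Making vertices converge

**Lemma 3.** *Let $\Gamma_n$ be nonempty sets, and let $v_{n,i}\in\ell^\infty(\Gamma_n)$, for $n,i\in\mathbb N$, satisfy $\sup_n\|v_{n,i}\|<\infty$ for each $i$. After passing to a subsequence in $n$, there are a set $\Gamma$ and linear isometric embeddings $\psi_n\colon\ell^\infty(\Gamma_n)\to\ell^\infty(\Gamma)$ such that $(\psi_nv_{n,i})_n$ converges for every $i$.*

*Proof.* Rescaling for each $i$, we may assume $\|v_{n,i}\|\le1$. Give the cube $[-1,1]^{\mathbb N}$ the metric $d(a,b)=\sup_i2^{-i}|a_i-b_i|$, and define
$$h_n\colon\Gamma_n\to[-1,1]^{\mathbb N},\qquad h_n(\gamma)=(v_{n,i}(\gamma))_i .$$
The cube is compact, so its nonempty subsets form a totally bounded family for the Hausdorff distance. Pass to a subsequence such that $h_n(\Gamma_n)$ and $h_{n+1}(\Gamma_{n+1})$ are at Hausdorff distance less than $2^{-n}$. Let
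$$\Gamma=\Big\{\gamma=(\gamma_n)\in\prod_n\Gamma_n:\ d\big(h_n(\gamma_n),h_{n+1}(\gamma_{n+1})\big)<2^{-n}\text{ for all }n\Big\}.$$
Every element of $\Gamma_n$ extends, forwards and backwards, to such a sequence. So the projection $\Gamma\to\Gamma_n$ is onto, and $(\psi_nv)(\gamma)=v(\gamma_n)$ defines a linear isometric embedding. Finally, $\|\psi_nv_{n,i}-\psi_{n+1}v_{n+1,i}\|\le2^{i-n}$, so each sequence $(\psi_nv_{n,i})_n$ is Cauchy. ∎

## 6. Proof of Theorem A

We first recall the definition from [LW]. One considers functionals $T(f,\pi)=T(f,\pi_1,\dots,\pi_m)$, where $f$ is Lipschitz with bounded support and the $\pi_i$ are Lipschitz on bounded sets. They satisfy the usual multilinearity, continuity and locality axioms. The boundary is $\partial T(f,\pi)=T(\tau,f,\pi)$, for any Lipschitz $\tau$ with bounded support that equals $1$ on $\operatorname{spt}f$. Such a functional is *locally integral* if $T$ and $\partial T$ have finite mass on bounded sets and their restrictions to bounded Borel sets are integer rectifiable. Integral currents are locally integral.

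Each of these conditions can be checked on one ball at a time. We say that two functionals *agree on* an open set $O$ if they coincide whenever $\operatorname{spt}f\subset O$. They then have the same mass in $O$.

**Step 1: truncation.** For $k\in\mathbb N$, choose $b_k>0$ with $\mu_{T_n}(B(x_n,k+3))\le b_k$ for all $n$. We claim that there are radii $r_{n,k}\in(k,k+1)$ such that
$$T_{n,k}:=T_n\llcorner B(x_n,r_{n,k})\in\mathbf I_m(X_n),\qquad\mathbf N(T_{n,k})\le4b_k .$$

Choose 1-Lipschitz functions $\sigma,\tau\colon X_n\to[0,1]$ as follows. The function $\sigma$ equals $1$ on $B(x_n,k+1)$ and vanishes outside $B(x_n,k+2)$. The function $\tau$ equals $1$ on $B(x_n,k+2)$ and vanishes outside $B(x_n,k+3)$. Put $W=T_n\llcorner\sigma$. The product rule [AK, Theorem 3.5], applied to the finite-mass current $T_n\llcorner\tau$, gives
$$\partial W(f,\pi)=\partial T_n(\sigma f,\pi)-T_n(\tau f,\sigma,\pi).$$
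So $W$ is normal and $\mathbf N(W)\le2b_k$. By (1), for some $r\in(k,k+1)$ the current $W\llcorner B(x_n,r)$ is normal with $\mathbf N\le4b_k$. It equals $T_n\llcorner B(x_n,r)$, which is integer rectifiable. This proves the claim.

**Step 2: convergence of the truncations.** Regard $X_n$ as a subset of $\ell^\infty(X_n)$ by the isometric embedding $x\mapsto d(x,\cdot)-d(x_n,\cdot)$, so that $x_n=0$. For $k,l\in\mathbb N$, Theorem B gives sums $P_{n,k,l}$ of simplices with vertices in $B(0,k+1)$ such that
$$\mathcal F(T_{n,k}-P_{n,k,l})\le1/l .$$
The number of simplices is bounded independently of $n$. Adding copies of $[0,\dots,0]=0$, we make it independent of $n$.

Listing the vertices for all $k$ and $l$ gives countably many bounded sequences indexed by $n$. Apply Lemma 3 to them, and keep the index $n$ for the subsequence. We obtain linear isometric embeddings $\psi_n$ into $Z=\ell^\infty(\Gamma)$. Let $\varphi_n=\psi_n|_{X_n}$ and $z_0=0$, so that $\varphi_n(x_n)=z_0$.

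Fix $k$ and $l$. Since $\psi_n$ is linear, $\psi_{n\#}P_{n,k,l}$ is a sum of a fixed number of affine simplices whose vertices converge. It therefore converges in the flat norm. Hence
$$\limsup_{n,n'\to\infty}\mathcal F(\varphi_{n\#}T_{n,k}-\varphi_{n'\#}T_{n',k})\le2/l .$$
As $l$ is arbitrary, Lemma 1 gives $T^k\in\mathbf I_m(Z)$ with $\mathcal F(T^k-\varphi_{n\#}T_{n,k})\to0$.

**Step 3: the limit.** Let $O_k=\{z\in Z:\|z\|<k\}$. The currents $\varphi_{n\#}T_n$ and $\varphi_{n\#}T_{n,k}$ agree on $O_k$. So the limit
$$T(f,\pi):=\lim_{n\to\infty}\varphi_{n\#}T_n(f,\pi)$$
exists for every test tuple, and $T$ agrees on $O_k$ with the integral current $T^k$. Since this holds for every $k$, we have $T\in\mathbf I_{\mathrm{loc},m}(Z)$.

Given a bounded closed set $B\subset Z$, choose $k$ with $B\subset O_k$. By Step 2 there are integral currents $U_n,V_n$ with
$$T^k-\varphi_{n\#}T_{n,k}=U_n+\partial V_n,\qquad\mathbf M(U_n)+\mathbf M(V_n)\to0 .\tag{6}$$
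Then $T-\varphi_{n\#}T_n-\partial V_n$ agrees with $U_n$ on $O_k$, and therefore
$$(\|T-\varphi_{n\#}T_n-\partial V_n\|+\|V_n\|)(B)\le\mathbf M(U_n)+\mathbf M(V_n)\to0 .\qquad∎$$

## 7. Two complements

**Wenger's theorem.** Suppose $T_n\in\mathbf I_m(X_n)$, with $\mathbf N(T_n)$ and $\operatorname{diam}\operatorname{spt}T_n$ bounded. Choose $x_n\in\operatorname{spt}T_n$ whenever $T_n\ne0$. Step 2, applied to $T_n$ itself, gives the flat convergence of [W11, Theorem 1.2]. If the $T_n$ are cycles, then so are the $U_n$ in (6). Taking them in a fixed ball, we have $U_n=\partial(0*U_n)$, which gives convergence in filling volume.

**Local filling convergence.** Suppose in Theorem A that, for each $r$, $\operatorname{spt}\partial T_n$ misses $B(x_n,r)$ for large $n$. Lang and Wenger show that one can then also make $\operatorname{spt}(T-\varphi_{n\#}T_n-\partial V_n)$ miss $B$ for large $n$. This too follows from one cone.

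Identify $Z$ with $Z\times\{0\}$ in $Z\times\mathbb R$, equipped with the maximum norm, and use this larger space as the target. Given $B$, choose $k$ with $B\subset O_{k/2}$. In (6), take $U_n$ supported in the ball $B(0,k+1)$ of $Z$. For large $n$, the support of $\partial U_n=\partial T^k-\partial\varphi_{n\#}T_{n,k}$ misses $O_k$.

Put $p=(0,k)$. For $z\in Z$ with $\|z\|\ge k$, each point $(tz,(1-t)k)$ of the segment from $p$ to $z$ has norm at least $k/2$. So $\operatorname{spt}(p*\partial U_n)$ misses $O_{k/2}$. Now $V_n'=V_n+p*U_n$ has mass tending to $0$, and $T-\varphi_{n\#}T_n-\partial V_n'$ agrees on $O_k$ with $p*\partial U_n$. Thus $V_n'$ has the required properties.

## Appendix: lower semicontinuity of boundary mass

Lemma 1 uses the following standard fact: if $V_j\to V$ weakly, $V$ is a current of finite mass, and $\mathbf M(\partial V_j)\le C$, then $\mathbf M(\partial V)\le C$. In [AK], finite mass includes the existence of a countably additive controlling measure. Since the space need not be locally compact, we check this point; compare [P].

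By [AK, Proposition 2.7], two conditions are needed. The first is that $\sum_i|\partial V(f_i,\pi^i)|\le C$ whenever $\sum_i|f_i|\le1$ and all entries of the $\pi^i$ are 1-Lipschitz. This passes to weak limits. The second is that, for fixed $\pi$, the functional $\Lambda(f)=V(1,f,\pi)$ is continuous along bounded monotone sequences.

By the first condition, $\Lambda$ has a finite norm $a$ with respect to $\sup|f|$. Given $\varepsilon>0$, choose a Lipschitz function $g_0$ with $|g_0|\le1$ and $\Lambda(g_0)>a-\varepsilon$. Let $(y_i)$ be dense in $\operatorname{spt}V$, and define
$$g_k=g_{k-1}\cdot\max\{0,\,1-k\operatorname{dist}(\cdot,\{y_1,\dots,y_{i_k}\})\}.$$
By the continuity and locality of $V$, we can choose $i_k$ so large that still $\Lambda(g_k)>a-\varepsilon$.

The closed sets $\operatorname{spt}g_k$ decrease, and the $k$-th is covered by finitely many balls of radius $1/k$. By completeness, their intersection $K$ is compact and every neighbourhood of $K$ contains one of them.

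If $f$ is Lipschitz and $|f|\le1$, then $|g_k\pm(1-|g_k|)f|\le1$, so $|\Lambda((1-|g_k|)f)|\le\varepsilon$. Also $|\Lambda(|g_k|f)|\le a\sup_{\operatorname{spt}g_k}|f|$. Letting $k\to\infty$ gives
$$|\Lambda(f)|\le\varepsilon+a\sup_K|f| .$$
The second condition now follows from Dini's theorem on $K$.
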